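\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\title[The Gr\"unbaum--Motzkin theorem with prescribed vertices]{The Gr\"unbaum--Motzkin theorem\\ with prescribed vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{52B05, 05C83, 05C40}

\keywords{graph of a polytope, subdivision of a complete graph, principal vertex, missing edge}

\begin{document}

\begin{abstract}
  The graph of every convex $d$-polytope contains a subdivision of the complete graph $K_{d+1}$. One principal vertex of the subdivision can be prescribed, and Gallivan, Lockeberg and McMullen showed in 1981 that three cannot when $d\ge4$. We answer the remaining question of two vertices in the negative, by a counterexample in every dimension $d\ge8$. We also prove that prescribing two vertices can cost a positive fraction of the principal vertices, but never more than half of them.
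\end{abstract}

\maketitle


\section{Introduction}\label{introduction}

The graph $G(P)$ of a convex polytope $P$ consists of its vertices and edges. Two classical theorems show how this graph reflects the dimension $d$ of $P$. Balinski \cite{Bal} proved that $G(P)$ is $d$-connected, and Gr\"unbaum and Motzkin \cite{GM} proved that it contains a subdivision of $K_{d+1}$. Here a \emph{subdivision of $K_t$} consists of $t$ \emph{principal vertices} and one path between every two of them, such that no interior vertex of one path lies on another. The second theorem holds in the following rooted form; see \cite{Bar} and \cite[Section 11.1]{G2}.

\begin{theorem}
  \label{rooted}
  For any vertex $v$ of a $d$-polytope $P$, the graph $G(P)$ contains a subdivision of $K_{d+1}$ in which $v$ is principal.
\end{theorem}

These results are among the few general necessary conditions for a graph to be polytopal \cite{PPS}, and they underlie the lower bounds in \cite{LM,WW} on the linkedness of polytopes.

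It is natural to try to prescribe more vertices. Gr\"unbaum \cite{G1} proved that the whole boundary complex of $P$ is a refinement of that of a $d$-simplex, and he conjectured that any two vertices of $P$ can be made to correspond to vertices of the simplex. Lockeberg \cite{L} disproved this for $d\ge4$. A subdivision of $K_{d+1}$ is not required to extend to such a refinement, so the problem for graphs is a separate one. It was studied by Gallivan, Lockeberg and McMullen \cite{GLM}. They proved that three principal vertices can be prescribed when $d=3$. For every $d\ge4$, they constructed a simple $d$-polytope in which three vertices cannot be prescribed, and a simplicial one in which four cannot. One case lies between Theorem \ref{rooted} and these examples. It is the graph version of Gr\"unbaum's conjecture, and to our knowledge it has remained undecided.

\begin{question}
  \label{question}
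  Given two vertices $v,w$ of a $d$-polytope $P$, does $G(P)$ always contain a subdivision of $K_{d+1}$ in which both $v$ and $w$ are principal?
\end{question}

Our main theorem says that it does not.

\begin{theorem}
  \label{main}
  For every $d\ge8$, there is a $d$-polytope $P$ with $2d+2$ vertices, two of which are not both principal in any subdivision of $K_{d+1}$ in $G(P)$.
\end{theorem}

Thus for $d\ge8$, Theorem \ref{rooted} is best possible, and Gr\"unbaum's conjecture fails already on the $1$-skeleton. The examples are explicit $0/1$-polytopes. For $d=8$, take the convex hull of the $3$-cube spanned by the unit vectors $e_1,e_2,e_3$ of $\R^8$ and the ten points
\[
  e_4,\ e_4+e_1,\quad e_5,\ e_5+e_1,\quad e_6,\ e_6+e_2,\quad e_7,\ e_7+e_2,\quad e_8,\ e_8+e_3.
\]
The two vertices are $0$ and $e_1+e_2+e_3$. We do not decide Question \ref{question} in the dimensions $4\le d\le7$.

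The following quantity measures how much is lost by prescribing vertices.

\begin{definition}
  Let $\tau_k(d)$ be the largest integer $t$ such that any $k$ vertices of any $d$-polytope $P$ are principal in some subdivision of $K_t$ in $G(P)$, whenever such $t$ exists.
\end{definition}

Theorem \ref{rooted} gives $\tau_1(d)=d+1$. A second vertex causes a loss that is linear in $d$.

\begin{theorem}
  \label{two}
  For every $d\ge1$,
  \[
    \left\lfloor\frac{d+3}{2}\right\rfloor\le\tau_2(d)\le\frac{45}{46}\,d+18.
  \]
\end{theorem}

In Section \ref{more vertices}, we determine the order of magnitude of $\tau_k(d)$ to be $d/k$ whenever $d\ge2k^2$ (Theorem \ref{many}). We also show there that exactly two principal vertices of a subdivision of $K_{d+1}$ can be prescribed in simplicial $d$-polytopes with $d\ge4$ (Theorem \ref{simplicial}). This sharpens the simplicial example of \cite{GLM} from four vertices to three.

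The proof of Theorem \ref{main} runs as follows. If $v$ and $w$ have distance at least three in a graph with $2d+2$ vertices, then the paths issuing from $v$ and $w$ in a subdivision of $K_{d+1}$ use up all vertices. Hence the other $d-1$ principal vertices must form a clique. For opposite vertices of the $3$-cube, this clique is an edge, which has one of three directions. For each direction we add parallel segments in new dimensions. The resulting parallelograms prevent a clique containing an edge of that direction from meeting these segments, and so all cliques become too small. The upper bound in Theorem \ref{two} comes from gluing many such polytopes along the diagonal of the cube. The lower bound comes from the connectivity of the complement of a face.


\section{Missing edges}\label{missing edges}

This section gives a counting obstruction to prescribing two principal vertices. A \emph{missing edge} of a graph is a pair of distinct non-adjacent vertices. For a set $U$ of vertices, let $m(U)$ denote the number of missing edges contained in $U$. All missing edges that we need are diagonals of parallelograms.

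\begin{lemma}
  \label{parallelogram}
  Let $x,y,x',y'$ be distinct vertices of a polytope $P$ with $x+y=x'+y'$. Then $\{x,y\}$ is a missing edge of $G(P)$.
\end{lemma}

\begin{proof}
  A face containing $x$ and $y$ contains $(x'+y')/2$, and hence it contains $x'$ and $y'$. Such a face is not an edge.
\end{proof}

Every missing edge between principal vertices costs a further vertex. Counts of this kind are familiar from the counterexamples to Haj\'os' conjecture \cite{EF}, and Gallivan \cite{Ga} used a similar shortage of vertices to bound the linkedness of polytopes. We need the following form.

\begin{lemma}
  \label{count}
  Let $G$ be a graph with $n$ vertices, and let $v,w$ be distinct non-adjacent vertices with no common neighbor. If $G$ contains a subdivision of a complete graph whose set of principal vertices is $\{v,w\}\sqcup U$, then
  \[
    n\ge4+2|U|+m(U).
  \]
\end{lemma}

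\begin{proof}
  There are $2+|U|$ principal vertices. The path between $v$ and $w$ has at least two interior vertices. Each $u\in U$ is non-adjacent to $v$ or to $w$, so one of the paths from $u$ to $v$ and to $w$ has an interior vertex. For each missing edge in $U$, the path between its ends has an interior vertex. These vertices are all distinct, and the inequality follows.
\end{proof}


\section{Cubes with segments}\label{cubes}

This section constructs a family of polytopes, and uses it to prove Theorem \ref{main} and the upper bound in Theorem \ref{two}. The construction starts with $\ell$ cubes sharing a diagonal. Only the case $\ell=1$ is needed for Theorem \ref{main}.

Let $\ell\ge1$, and let $s_{c,i}$ be positive integers for $1\le c\le\ell$ and $1\le i\le3$. Let $s$ denote their sum. Let $W$ be the real vector space generated by vectors $w$ and $e_{c,i}$ subject only to the relations
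\[
  e_{c,1}+e_{c,2}+e_{c,3}=w\qquad(1\le c\le\ell).
\]
Then $\dim W=2\ell+1$. A linear function on $W$ is given by any choice of values on the $e_{c,i}$ whose sum over $i$ does not depend on $c$. In particular, $e_{c,1},e_{c,2},e_{c,3}$ are linearly independent for each $c$. Put $v=0$ and
\[
  C_c=\{x_1e_{c,1}+x_2e_{c,2}+x_3e_{c,3}\mid x_1,x_2,x_3\in\{0,1\}\},\qquad H_c=C_c-\{v,w\}.
\]
We call $x_1,x_2,x_3$ the \emph{coordinates} of a point $x\in C_c$. Let $Z$ be a vector space with basis $z_{c,i,j}$, where $1\le j\le s_{c,i}$. In $W\oplus Z$, put
\[
  A_{c,i}=\{z_{c,i,j}\mid1\le j\le s_{c,i}\},\qquad B_{c,i}=\{z_{c,i,j}+e_{c,i}\mid1\le j\le s_{c,i}\}.
\]
Throughout this section, $P$ denotes the convex hull of the union of all $C_c$, $A_{c,i}$ and $B_{c,i}$.

\begin{lemma}
  \label{vertices}
  The polytope $P$ has dimension $2\ell+1+s$. Its vertices are the $2+6\ell+2s$ points of the sets $C_c$, $A_{c,i}$ and $B_{c,i}$.
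\end{lemma}

\begin{proof}
  The given points include $0$ and span $W\oplus Z$, which gives the dimension. The coefficient of $z_{c,i,j}$ is maximal at exactly two of them, namely $z_{c,i,j}$ and $z_{c,i,j}+e_{c,i}$. So both are vertices. The sum of the coefficients of all $z_{c,i,j}$ is minimal exactly at the points of $C_1\cup\cdots\cup C_\ell$, so the convex hull of these points is a face of $P$.

  On this face, the linear function with value $1$ on every $e_{c,i}$ has its unique minimum at $v$ and its unique maximum at $w$. Fix $c$ and $i$, and consider the linear function with value $2$ on $e_{c,i}$, value $-1$ on $e_{c,i'}$ for $i'\ne i$, and value $0$ on all other generators. On the same face, it has its unique maximum at $e_{c,i}$ and its unique minimum at $w-e_{c,i}$. Hence the points of $H_1,\ldots,H_\ell$ are $6\ell$ further vertices.
\end{proof}

\begin{lemma}
  \label{missing}
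  For every $c$ and $i$, the following pairs are missing edges of $G(P)$.
  \begin{enumerate}
    \item Two points of $C_c$ which differ in at least two coordinates.

    \item A point of $A_{c,i}$ and a point $x\in C_c$ with $x_i=1$; a point of $B_{c,i}$ and a point $x\in C_c$ with $x_i=0$.

    \item The points $z_{c,i,j}$ and $z_{c,i,j'}+e_{c,i}$ for $j\ne j'$.
  \end{enumerate}
  In particular, $v$ and $w$ are non-adjacent and have no common neighbor.
\end{lemma}

\begin{proof}
  We apply Lemma \ref{parallelogram}. For (1), exchange one of the coordinates in which the two points differ. This gives two other points of $C_c$ with the same sum. For (2) and (3), write $e=e_{c,i}$ and let $z,z'\in A_{c,i}$ be distinct. The required identities are
  \begin{align*}
    z+x&=(z+e)+(x-e)&&(x_i=1),\\
    (z+e)+x&=z+(x+e)&&(x_i=0),\\
    z+(z'+e)&=(z+e)+z'.
  \end{align*}
  The points $v$ and $w$ belong to every $C_c$. So by (1) and (2), each neighbor of $v$ is some $e_{c,i}$ or lies in some $A_{c,i}$, while each neighbor of $w$ is some $w-e_{c,i}$ or lies in some $B_{c,i}$. This proves the last assertion.
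\end{proof}

We first consider a single cube, and drop the index $c$.

\begin{proposition}
  \label{clique}
  Suppose that $\ell=1$ and $s_1,s_2\ge2$. Then every clique of $G(P)$ avoiding $v$ and $w$ has at most $s+1$ vertices.
\end{proposition}

\begin{proof}
  Let $U$ be such a clique, and put $U_i=U\cap(A_i\cup B_i)$. By Lemma \ref{missing} (1), the graph induced on $H$ is contained in a $6$-cycle, so $|U\cap H|\le2$.

  Suppose that $U\cap H$ is empty. If $U_i$ meets both $A_i$ and $B_i$, then $U_i=\{z_{i,j},z_{i,j}+e_i\}$ for some $j$, by Lemma \ref{missing} (3). Thus $|U_i|\le\max\{s_i,2\}$ in any case, and
  \[
    |U|\le s_1+s_2+\max\{s_3,2\}\le s+1.
  \]

  Suppose that $U\cap H$ is non-empty. By Lemma \ref{missing} (2), each $U_i$ is contained in $A_i$ or in $B_i$, so $|U_i|\le s_i$. This gives $|U|\le s+1$ if $|U\cap H|=1$. If $U\cap H$ consists of two points, then they differ in some coordinate $i$. By Lemma \ref{missing} (2), one of them has no neighbor in $A_i$ and the other has no neighbor in $B_i$. Hence $U_i$ is empty, and $|U|\le2+s-s_i\le s+1$.
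\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main}]
  Take $\ell=1$ and $(s_1,s_2,s_3)=(2,2,d-7)$, so that $s=d-3$. By Lemma \ref{vertices}, $P$ is a $d$-polytope with $2d+2$ vertices. Assume that $\{v,w\}\sqcup U$ is the set of principal vertices of a subdivision of $K_{d+1}$ in $G(P)$. Then $|U|=d-1$, and Lemmas \ref{count} and \ref{missing} give
  \[
    2d+2\ge4+2(d-1)+m(U).
  \]
  So $m(U)=0$, and $U$ is a clique with $d-1=s+2$ vertices. This contradicts Proposition \ref{clique}.
\end{proof}

For a smaller complete graph, some vertices are left over to replace missing edges. We therefore need a quantitative version of Proposition \ref{clique}. Suppose that all $s_{c,i}$ are at least $7$, and put
\[
  V_c=H_c\cup\{z_{c,i,j},\ z_{c,i,j}+e_{c,i}\mid1\le i\le3,\ 1\le j\le7\}.
\]

\begin{lemma}
  \label{excess}
  Every subset $U$ of $V_c$ satisfies $m(U)\ge6(|U|-22)$.
\end{lemma}

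\begin{proof}
  Let $h=|U\cap H_c|$. Split $U\cap H_c$ into two classes according to the $i$-th coordinate, and let $\mu_i\le3$ be the size of the smaller class. Choose $y\in C_c$ whose $i$-th coordinate is that of the larger class for each $i$, with ties broken arbitrarily. Then $\mu_1+\mu_2+\mu_3$ is the number of pairs $(x,i)$ with $x\in U\cap H_c$ and $x_i\ne y_i$. Every $x\ne y$ occurs in such a pair, so
  \begin{equation}
    \label{majority}
    \mu_1+\mu_2+\mu_3\ge h-1.
  \end{equation}

  Put $a_i=|U\cap A_{c,i}|$, $b_i=|U\cap B_{c,i}|$ and $r_i=a_i+b_i$, and note that $a_i,b_i\le7$. For the index $i$, Lemma \ref{missing} (2) and (3) provide at least
  \[
    g_i=\mu_ir_i+\bigl(a_ib_i-\min\{a_i,b_i\}\bigr)
  \]
  missing edges in $U$, and different indices give different missing edges. We claim that
  \begin{equation}
    \label{one direction}
    g_i\ge6(\mu_i+r_i-7).
  \end{equation}
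  If $r_i\le7$, then $g_i\ge\mu_ir_i=7\mu_i-\mu_i(7-r_i)\ge6\mu_i-6(7-r_i)$. If $r_i>7$, then $\mu_ir_i\ge6\mu_i$. Assuming $a_i\le b_i$ by symmetry, we also have
  \[
    a_ib_i-a_i-6(r_i-7)=(6-a_i)(7-b_i)\ge0,
  \]
  because either $b_i=7$ or $a_i\le b_i\le6$. This proves \eqref{one direction}. Summing over $i$ and using \eqref{majority}, we get
  \[
    m(U)\ge6(h-1+r_1+r_2+r_3-21)=6(|U|-22).\qedhere
  \]
\end{proof}

\begin{proposition}
  \label{upper}
  For every $d\ge1$, we have $\tau_2(d)\le\frac{45}{46}d+18$.
\end{proposition}

\begin{proof}
  The simplex shows that $\tau_2(d)\le d+1$, so we may assume $d\ge24$. Write $d=23\ell+1+r$ with $\ell\ge1$ and $0\le r\le22$. Take $s_{1,1}=7+r$, and $s_{c,i}=7$ for all other indices. By Lemma \ref{vertices}, $P$ is a $d$-polytope with $2+48\ell+2r$ vertices.

  Let $\{v,w\}\sqcup U$ be the set of principal vertices of a subdivision of $K_t$ in $G(P)$. The sets $V_1,\ldots,V_\ell$ are disjoint and contain all but at most $2r$ points of $U$. So Lemma \ref{excess} gives $m(U)\ge6(|U|-2r-22\ell)$, and by Lemmas \ref{count} and \ref{missing},
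  \[
    2+48\ell+2r\ge4+2|U|+6(|U|-2r-22\ell).
  \]
  Since $t=|U|+2$, this says $8t\le180\ell+14(r+1)$. Substituting $\ell=(d-r-1)/23$, we obtain
  \[
    t\le\frac{45}{46}\,d+\frac{71}{92}(r+1)<\frac{45}{46}\,d+18.\qedhere
  \]
\end{proof}


\section{Complement of a face}\label{complement}

This section completes the proof of Theorem \ref{two}. We take a subdivision in a face containing $v$, and join $w$ to its principal vertices through the complement of the face. The next lemma is proved by Balinski's argument \cite{Bal}; compare also \cite{PP}.

\begin{lemma}
  \label{avoid}
  Let $F$ be a $q$-dimensional proper face of a $d$-polytope $P$, and let $D$ be a set of at most $d-q-1$ vertices outside $F$. Let $x$ be a vertex of $F$, and let $w$ be a vertex outside $F\cup D$. Then $G(P)$ contains a path from $w$ to $x$ which meets $F\cup D$ only in $x$.
\end{lemma}

\begin{proof}
  The affine hull of $F\cup D$ has dimension at most $d-1$. So some affine function $\varphi$ vanishes on $F\cup D$ but not on all of $P$. After changing its sign if necessary, we have $\varphi(w)\ge0$ and $\max_P\varphi>0$. Every vertex at which $\varphi$ is not maximal has a neighbor with a larger value of $\varphi$. Hence there are paths from $x$ and from $w$, along which $\varphi$ strictly increases, to the face on which $\varphi$ is maximal. The graph of that face is connected. So $w$ and $x$ are joined by a path with $\varphi>0$ at all interior vertices, as required.
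\end{proof}

\begin{proposition}
  \label{lower}
  For every $d\ge1$, we have $\tau_2(d)\ge\lfloor(d+3)/2\rfloor$.
\end{proposition}

\begin{proof}
  Let $v,w$ be distinct vertices of a $d$-polytope $P$, and put $q=\lfloor(d-1)/2\rfloor$. Some facet contains $v$ but not $w$, and we choose in it a $q$-dimensional face $F$ containing $v$. By Theorem \ref{rooted}, $G(F)$ contains a subdivision $K$ of $K_{q+1}$ whose set $Y$ of principal vertices contains $v$.

  Let $G'$ be obtained from $G(P)$ by deleting the vertices of $F$ that are not in $Y$. Let $D$ be a set of at most $q$ vertices of $G'$ other than $w$. Then some $x\in Y$ is not in $D$. Since $|D-F|\le q\le d-q-1$, Lemma \ref{avoid} gives a path from $w$ to $x$ in $G'-D$. So $w$ cannot be separated from $Y$ in $G'$ by $q$ vertices. By the fan version of Menger's theorem \cite[Section 3.3]{D}, there are $q+1$ paths in $G'$ from $w$ to $Y$, any two of which share only $w$. Together with $K$, they form a subdivision of $K_{q+2}$ in which $v$ and $w$ are principal.
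\end{proof}

\begin{proof}
  [Proof of Theorem \ref{two}]
  Combine Propositions \ref{upper} and \ref{lower}.
\end{proof}


\section{More prescribed vertices}\label{more vertices}

This section treats three or more prescribed vertices, and ends with two problems. The examples here are obtained by \emph{stacking} on facets of a simplicial polytope, that is, by adding a new vertex just beyond each chosen facet. The result is again simplicial, and the neighbors of a new vertex are exactly the vertices of its facet.

We begin with subdivisions of $K_{d+1}$ in simplicial polytopes. The first part of the next theorem is a direct consequence of Balinski's theorem, and is included to show that the second part is sharp.

\begin{theorem}
  \label{simplicial}
  Let $d\ge4$.
  \begin{enumerate}
    \item Any two vertices of a simplicial $d$-polytope are principal in some subdivision of $K_{d+1}$ in its graph.

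    \item There is a simplicial $d$-polytope with three vertices that are not all principal in any subdivision of $K_{d+1}$ in its graph.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) Let $v,w$ be the two vertices, and choose a facet containing $v$ but not $w$. Its $d$ vertices form a clique. By the theorems of Balinski and Menger, they are joined to $w$ by $d$ paths, any two of which share only $w$.

  \noindent(2) Place two triangles $p_1p_2p_3$ and $q_1q_2q_3$, and $d-4$ segments $u_ju_j'$, in complementary linear subspaces of $\R^d$, each with the origin in its relative interior. Their convex hull is a simplicial $d$-polytope, whose facets are obtained by omitting one vertex from each triangle and each segment. For $i=1,2,3$, stack a vertex $x_i$ on the facet omitting $p_i$, $q_i$ and all $u_j'$.

  Assume that $x_1,x_2,x_3$ are principal in a subdivision $K$ of $K_{d+1}$. Each $x_i$ has degree $d$, so all its edges belong to $K$. Then each $u_j$ has degree at least three in $K$, and is therefore principal. Moreover, $K$ contains both paths $x_1p_3x_2$ and $x_1q_3x_2$. Only one path of the subdivision joins $x_1$ and $x_2$, so $p_3$ or $q_3$ is principal. The same holds for $p_1,q_1$ and for $p_2,q_2$. Thus $K$ has at least $3+(d-4)+3=d+2$ principal vertices, which is impossible.
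\end{proof}

We turn to $\tau_k(d)$. The lower bound uses the rerouting argument by which Larman and Mani \cite{LM} and Jung \cite{J} deduced linkedness from a subdivided complete graph; see also \cite[Section 2]{WW}.

\begin{lemma}
  \label{rerouting}
  If $2\le k\le t$ and $(k+1)(t-1)+\binom k2\le d$, then $\tau_k(d)\ge t$.
\end{lemma}

\begin{proof}
  Let $X=\{x_1,\ldots,x_k\}$ be a set of $k$ vertices of a $d$-polytope $P$. The assumption implies $k(t-1)\le d-k$. Each $x_i$ has at least $d-k+1$ neighbors outside $X$. So we can choose disjoint sets $N_1,\ldots,N_k$ outside $X$ such that $N_i$ consists of $t-1$ neighbors of $x_i$. Let $N$ be their union.

  By passing to a facet $k$ times, we find a $(d-k)$-dimensional face of $P$ disjoint from $X$. Its graph contains a subdivision $K$ of $K_{d-k+1}$. Let $Y$ be the set of principal vertices of $K$, and write $K[y,y']$ for the path of the subdivision between $y,y'\in Y$. Since $G(P)-X$ is $(d-k)$-connected, it contains a family $\mathcal{L}$ of $|N|$ disjoint paths from $N$ to $Y$, each meeting $Y$ only in its last vertex. Paths consisting of a single vertex are allowed. Choose $\mathcal{L}$ with as few edges outside $K$ as possible. Call $y\in Y$ \emph{free} if no path of $\mathcal{L}$ ends at $y$.

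  Let $y$ be free, and let $y'\in Y-\{y\}$. We claim that $K[y,y']$ can meet $\mathcal{L}$ only in a final segment of a path ending at $y'$. Indeed, let $u$ be the first vertex of $K[y,y']$, starting from $y$, that lies on some $L\in\mathcal{L}$. The claim is clear if there is no such vertex or if $u=y'$. Otherwise we could redirect $L$ at $u$ along $K[y,y']$ to $y$. By minimality, the part of $L$ after $u$ has no edge outside $K$. It cannot proceed towards $y$, by the choice of $u$. So it follows $K[y,y']$ to $y'$, which proves the claim.

  The number of free vertices is
  \[
    d-k+1-k(t-1)\ge(t-k)+\binom k2.
  \]
  Choose distinct free vertices $y_a$ for $1\le a\le t-k$, and $y_{\{i,j\}}$ for $1\le i<j\le k$. For each $i$, match the $t-1$ paths of $\mathcal{L}$ starting in $N_i$ with the $t-1$ vertices $y_1,\ldots,y_{t-k}$ and $y_{\{i,j\}}$, $j\ne i$. Suppose that $L$ starts in $N_i$, ends at $y'$ and is matched with $y$. We join $x_i$ to $y$ by stepping to the first vertex of $L$, following $L$ until it meets $K[y,y']$, and following $K[y,y']$ to $y$. By the claim, these paths and the paths $K[y_a,y_b]$ meet only in common end vertices. The two paths ending at $y_{\{i,j\}}$ combine into a path between $x_i$ and $x_j$. We thus obtain a subdivision of $K_t$ with principal vertices $x_1,\ldots,x_k,y_1,\ldots,y_{t-k}$.
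\end{proof}

\begin{theorem}
  \label{many}
  If $k\ge2$ and $d\ge2k^2$, then
  \[
    \frac{d}{2k}\le\tau_k(d)\le\frac{5d}{k}.
  \]
\end{theorem}

\begin{proof}
  For $t=\lceil d/(2k)\rceil$, we have $t\ge k$, $(k+1)(t-1)\le3d/4$ and $\binom k2\le d/4$. So Lemma \ref{rerouting} gives the lower bound.

  For the upper bound, choose $k$ facets of the $d$-dimensional cross-polytope that include $\lfloor k/2\rfloor$ pairs of opposite facets, and stack a vertex on each of them. Each of the $2d$ old vertices is non-adjacent to at least $\lfloor k/2\rfloor$ new ones. Suppose that all new vertices are principal in a subdivision of $K_t$. Then $t-k$ old vertices are principal, and at least $(t-k)\lfloor k/2\rfloor$ paths have an interior vertex, which must be old. Hence $(t-k)(1+\lfloor k/2\rfloor)\le2d$, and $t\le k+4d/k\le5d/k$.
\end{proof}

The polytopes in Theorem \ref{main} are not simple. Moreover, Proposition \ref{clique} uses at least five segments, which is the source of the restriction $d\ge8$. This leaves the following cases of Question \ref{question}.

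\begin{problem}
  Can two principal vertices of a subdivision of $K_{d+1}$ always be prescribed when $4\le d\le7$? Can they always be prescribed in a simple $d$-polytope?
\end{problem}

We have not tried to optimize the constant $45/46$ in Theorem \ref{two}.

\begin{problem}
  Does $\tau_2(d)/d$ converge as $d\to\infty$, and if so, to what limit?
\end{problem}


\begin{thebibliography}{99}

\bibitem{Bal} M.L. Balinski, On the graph structure of convex polyhedra in $n$-space, Pacific J. Math. \textbf{11} (1961), 431--434.

\bibitem{Bar} D.W. Barnette, A necessary condition for $d$-polyhedrality, Pacific J. Math. \textbf{23} (1967), 435--440.

\bibitem{D} R. Diestel, Graph Theory, 5th ed., Graduate Texts in Mathematics \textbf{173}, Springer, 2017.

\bibitem{EF} P. Erd\H{o}s and S. Fajtlowicz, On the conjecture of Haj\'os, Combinatorica \textbf{1} (1981), 141--143.

\bibitem{Ga} S. Gallivan, Disjoint edge paths between given vertices of a convex polytope, J. Combin. Theory Ser. A \textbf{39} (1985), 112--115.

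\bibitem{GLM} S. Gallivan, E.R. Lockeberg and P. McMullen, Complete subgraphs of the graphs of convex polytopes, Discrete Math. \textbf{34} (1981), 25--29.

\bibitem{G1} B. Gr\"unbaum, On the facial structure of convex polytopes, Bull. Amer. Math. Soc. \textbf{71} (1965), 559--560.

\bibitem{G2} B. Gr\"unbaum, Convex Polytopes, 2nd ed., Graduate Texts in Mathematics \textbf{221}, Springer, 2003.

\bibitem{GM} B. Gr\"unbaum and T.S. Motzkin, On polyhedral graphs, in: Convexity, Proc. Sympos. Pure Math. \textbf{7}, Amer. Math. Soc., 1963, 285--290.

\bibitem{J} H.A. Jung, Eine Verallgemeinerung des $n$-fachen Zusammenhangs f\"ur Graphen, Math. Ann. \textbf{187} (1970), 95--103.

\bibitem{LM} D.G. Larman and P. Mani, On the existence of certain configurations within graphs and the 1-skeletons of polytopes, Proc. London Math. Soc. (3) \textbf{20} (1970), 144--160.

\bibitem{L} E.R. Lockeberg, Refinements in boundary complexes of polytopes, Ph.D. thesis, University College London, 1977.

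\bibitem{PP} M.A. Perles and N. Prabhu, A property of graphs of convex polytopes, J. Combin. Theory Ser. A \textbf{62} (1993), 155--157.

\bibitem{PPS} J. Pfeifle, V. Pilaud and F. Santos, Polytopality and Cartesian products of graphs, Israel J. Math. \textbf{192} (2012), 121--141.

\bibitem{WW} A. Werner and R.F. Wotzlaw, On linkages in polytope graphs, Adv. Geom. \textbf{11} (2011), 411--427; arXiv:0710.3726.

\end{thebibliography}

\end{document}
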